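# The Hardening Bound Attains the Capacity of Cell-free Massive MIMO with Local CSI

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse that matches the hardening bound for the cell-free downlink with per-AP power constraints and local channel state information (CSI), under correlated Rayleigh block fading. The $L$ access points, with $N$ antennas each, share all messages and all past channels and may use arbitrary nonlinear codes. The users know every channel. We show that every achievable rate tuple is matched, up to $\varepsilon$, by time sharing among bilinear precoders decoded without CSI, for all but $(N+\log L+1)^\alpha$ users. The exponent $\alpha$ depends only on $\varepsilon$, the signal-to-noise ratio, and the coherence length. In particular, the bound does not grow with the number $K$ of users. For symmetric networks with perfect local CSI and total power $P$, the capacity per user is $\log\big(1+\frac{LN}{K}\frac{P}{1+P}\big)+o(1)$, and conjugate beamforming attains it.

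## I. Introduction

In the cell-free architecture of Ngo et al. [2], many access points (APs) share the data of the user equipments (UEs), while each AP precodes using only its own CSI. The downlink is usually evaluated with the *hardening bound*. This bound assumes linear precoding and UEs that know only channel statistics and treat interference as noise. Within it, precoder design is well understood. Bilinear precoders were optimized in [4], [5]. Team minimum mean-square error (MMSE) precoders were shown to be optimal under a sum power constraint in [3], and Miretti, Cavalcante, Björnson, and Stańczak [1] extended this result to per-AP power constraints.

These works optimize a lower bound on capacity. With small APs and many UEs, the optimized rates saturate as the power grows, whereas centralized rates do not. It is therefore important to know whether local CSI or the signaling scheme causes the saturation. The bound ignores nonlinear precoding, interference decoding, interference alignment [6], and the gains from outdated CSI [7].

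The available upper bounds do not settle this question. Those in [8] concern a fixed linear precoder. The high-SNR converse in [9] lets the transmitters pool their CSI, which removes the constraint of interest. The capacity results in [10] concern a single receiver. To our knowledge, no converse matching the rates of local precoding was known.

The difficulty is the following. Once the messages are fixed, a received signal is a sum of $L$ independent terms, one per AP. Its mean carries the beamforming gain, and the hardening bound treats its fluctuation as noise. However, a UE that knows the channels sees this fluctuation as a function of the messages, and a good code might give that function little entropy.

We show that this is possible only to a limited extent. Every code has a structured part whose description rate is bounded independently of $K$. After this part is removed, the remaining interference has nearly the entropy of Gaussian noise. The remaining signal also determines bilinear precoders that achieve nearly the same rates.

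The proof draws on several known ideas:

- We let groups of receivers cooperate, as in Sato's bound [11].
- We add side information until further information stops helping, as in pinning and correlation rounding [12], [13].
- We compare two conditionally independent copies of the messages. Related devices appear in the study of random projections [14] and in aligned image sets [15].

Sections II and III give the tools and the model. Section IV states the main result and Section V proves it. Section VI works out examples, and Section VII discusses limitations.

## II. Mathematical preliminaries

### A. Notation and definitions

Logarithms are natural, and $A^*$ is the conjugate transpose. We write $\|\cdot\|$, $\|\cdot\|_{\rm op}$, and $\|\cdot\|_1$ for the Frobenius, operator, and trace norms. A variable is *drawn from* $U$ if it is a function of $U$ and fresh independent randomness. Auxiliary variables take values in Euclidean spaces.

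The symbol $\operatorname{Cov}$ denotes the covariance matrix of a complex array viewed as a real vector. Given positive semidefinite $T\times T$ matrices $q=(q_k)$, let $\Delta(q)$ be the covariance of a circularly symmetric Gaussian array with independent rows $g_k$ satisfying $\mathsf E g_k^*g_k=q_k$. Then
$$\tfrac12\log\det 2\pi e\big(\tfrac12I+\Delta(q)\big)=\sum_k\log\det\pi e(I+q_k).$$
We often use two elementary facts:
$$|\log\det A-\log\det A'|\le2\|A-A'\|_1\quad\text{if }A,A'\succeq\tfrac12I,\tag{1}$$
$$I(W;X|U,V)\le I(W;X|U)\quad\text{if $X$ and $V$ are independent given }(W,U).\tag{2}$$

### B. Two bounds for Gaussian noise

The following lemmas are proved in Appendix A. The first is a variant of the entropy continuity bound in [16].

**Lemma 1.** Let $S,S'\in\mathbb C^m$ be square-integrable functions of $(W,U)$, and let $Z\sim\mathcal{CN}(0,I)$ be independent of $(W,U)$. Then
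$$h(S+Z|U)\ge h(S'+Z|U)-3\sqrt{m\,\mathsf E\|S-S'\|^2}.$$

**Lemma 2.** Let $Z\sim\mathcal N(0,\frac12I)$ and $\zeta_1,\dots,\zeta_L$ be independent centered vectors in $\mathbb R^m$, with $\|\zeta_l\|\le\sigma$. Let $f$ and $\Sigma$ be the density and covariance of $Z+\sum_l\zeta_l$. Suppose that $\eta:=\rho\sigma\le1$ and $\rho^2\ge4m\log(4\|\Sigma\|_{\rm op})$. Then, for every $v$ and every $\|\theta\|\le\rho$,
$$-\log f(v)\ge\tfrac12\log\det(2\pi\Sigma)+\theta^{\mathsf T}v-\tfrac12e^\eta\,\theta^{\mathsf T}\Sigma\theta-2\eta m-1.$$

## III. System model

### A. Downlink channel

There are $L$ APs with $N$ antennas each and $K$ single-antenna UEs. In block $t$, which contains $T$ symbols, AP $l$ sends $x_l[t]\in\mathbb C^{N\times T}$ and UE $k$ receives
$$y_k[t]=\sum_{l=1}^Lh_{l,k}[t]^*x_l[t]+z_k[t]\in\mathbb C^{1\times T}.$$
The noise entries are i.i.d. $\mathcal{CN}(0,1)$. Each channel is the sum of an estimate $\hat h_{l,k}\sim\mathcal{CN}(0,\Phi_{l,k})$ and an error with law $\mathcal{CN}(0,\Gamma_{l,k}-\Phi_{l,k})$. All estimates and errors are independent, also across blocks. The covariances are arbitrary, subject to the normalization $\Phi_{l,k}\preceq\Gamma_{l,k}\preceq I$.

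Let $\hat{\mathbf H}_l[t]=(\hat h_{l,k}[t])_k$, and let $\mathbf H[t]$ collect all estimates and errors in block $t$. Common randomness is included as $\mathbf H[0]$. We write $\mathbf H^t=(\mathbf H[0],\dots,\mathbf H[t])$, and $\mathbf H=\mathbf H^n$ for a code with $n$ blocks.

### B. Per-AP power and information constraints

The messages $W=(W_1,\dots,W_K)$ are independent, uniform, and independent of the channels and noise. A code consists of arbitrary measurable encoders
$$x_l[t]=f_{l,t}\big(W,\mathbf H^{t-1},\hat{\mathbf H}_l[t]\big),\qquad\frac1{nT}\sum_{t=1}^n\mathsf E\|x_l[t]\|^2\le P_l,\tag{3}$$
and arbitrary decoders based on $(y_k^n,\mathbf H)$. Thus the only information an AP lacks about the others is their *current* CSI. We assume $\sum_lP_l\le P$.

The capacity region $\mathcal C$ consists of the tuples $R$ for which some sequence of codes has $H(W_k)/(nT)\to R_k$ and vanishing error probability. The Gaussian entropy bound, the inequality $1+ab\le(1+a)(1+b)$, and Jensen's inequality give
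$$R_k\le R_{\max}:=\log(1+LN)+\log(1+P).$$

### C. Bilinear precoding and the hardening bound

A *bilinear precoder* uses independent data symbols $s_{k,i}\sim\mathcal{CN}(0,1)$ and fixed linear maps $A_{l,k,i}:\mathbb C^N\to\mathbb C^{N\times T}$ to send
$$x_l=\sum_{k=1}^K\sum_{i=1}^Ts_{k,i}\,A_{l,k,i}(\hat h_{l,k}).$$
The mean $\mu_k=\mathsf E[y_k|s]$ is a linear function of $s_k=(s_{k,i})_i$ alone. Define
$$M_k=\mathsf E\mu_k^*\mu_k,\qquad q_k=\sum_l\mathsf E\,x_l^*\Gamma_{l,k}x_l,\qquad\psi(M,q)=\frac1T\log\frac{\det(I+q+M)}{\det(I+q)}.$$
The function $\psi$ increases with $M$ and decreases with $q$.

Given $s$, the pairs $(h_{l,k},x_l)$ are independent and circularly symmetric Gaussian. Isserlis' formula shows that $y_k-\mu_k$ has second-moment matrix $I+q_k$. It is also uncorrelated with $s_k$. Among uncorrelated noises with a given second moment, Gaussian noise minimizes the mutual information of a Gaussian input [17, Thm. 1]. Hence the rates $\psi(M_k,q_k)$ are achievable without CSI at the UEs.

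Let $\mathcal R$ be the set of tuples dominated by a finite time sharing of these rates that meets the power constraints on average. Then $\mathcal R\subseteq\mathcal C$.

For $T=1$ the precoders are $A_{l,k}\hat h_{l,k}$, and the rate is the usual hardening bound
$$\log\left(1+\frac{|\sum_l\operatorname{tr}(A_{l,k}\Phi_{l,k})|^2}{1+\sum_{l,j}\operatorname{tr}(\Gamma_{l,k}A_{l,j}\Phi_{l,j}A_{l,j}^*)}\right).$$
If all covariances are multiples of $I$, replacing $A_{l,k}$ by $(\operatorname{tr}A_{l,k}/N)I$ cannot lower any rate or raise any power. This gives conjugate beamforming, as in [2].

## IV. Main result

**Theorem 1.** For every $\varepsilon>0$, $P$, and $T$, there is a constant $\alpha=\alpha(\varepsilon,P,T)$ with the following property. For all $K,L,N$, all covariances and power constraints as above, and every $R\in\mathcal C$, there is $R^\sharp\in\mathcal R$ such that
$$R_k\le R_k^\sharp+\varepsilon$$
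for all but at most $(N+\log L+1)^\alpha$ UEs.

Consequently, for any weights $w_k\in[0,1]$,
$$0\le\frac1K\Big(\sup_{\mathcal C}\sum_kw_kR_k-\sup_{\mathcal R}\sum_kw_kR_k\Big)\le\varepsilon+\frac{(N+\log L+1)^\alpha R_{\max}}K.\tag{4}$$
The gap per UE thus vanishes whenever $K\to\infty$ with $N+\log L=K^{o(1)}$ and $P,T$ fixed.

**Remark 1.** For $T=1$, bilinear precoders satisfy the local information constraint of [1]. The time-shared hardening region of all local linear precoders therefore lies between $\mathcal R$ and $\mathcal C$. By [1], team MMSE precoders attain every strictly feasible tuple of SINR targets in that model. With time sharing, they are therefore optimal among all codes in the sense of Theorem 1.

## V. Proof of the converse

Fix $R\in\mathcal C$ and $\delta\in(0,1)$. Constants in $O(\cdot)$ depend only on $P$ and $T$, and $\langle\cdot\rangle$ denotes the average over $t=1,\dots,n$. By Fano's inequality, a sufficiently long code satisfies $H(W_k)\le nT(R_{\max}+1)$ and
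$$nT\sum_{k\in\mathcal B}R_k\le I(W_{\mathcal B};y_{\mathcal B}^n|\mathbf H)+n\delta|\mathcal B|\tag{5}$$
for every set $\mathcal B$ of UEs. Put $\mathcal E_t=\sum_l\mathsf E\|x_l[t]\|^2$, so that $\langle\mathcal E_t\rangle\le TP$. Define
$$a_0=\lceil\kappa(N+\log L+1)\rceil,\qquad a_{j+1}=a_j^{40},\qquad J=\lceil TP/\delta\rceil,$$
where $\kappa$ is sufficiently large in terms of $\delta,P,T$. We omit the index $t$ when it is clear.

### A. Removing the structured part of a code

A *genie* is a sequence $G$ in which $G[t]$ is drawn from $(W,\mathbf H^{t-1},G^{t-1})$. Its cost is
$$c(G)=\tfrac1nI(W;G^n|\mathbf H)=\big\langle I(W;G[t]\,|\,G^{t-1},\mathbf H^{t-1})\big\rangle.$$

Suppose that $U$ contains $\mathbf H^{t-1}$ and that $(W,U)$ is independent of $\mathbf H[t]$. We write $\mathsf E_U$ for averaging over the posterior of $W$ given $U$, with the current channels held fixed. Applied to a signal of AP $l$, it returns a function of $(U,\hat{\mathbf H}_l[t])$. It is a conditional expectation, hence an orthogonal projection.

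**Proposition 1.** There are an integer $b\in[a_0^{80},a_{J(J+1)}]$, a decomposition $x_l=\hat x_l+u_l+u_l'$ into functions of $x_l$, and a genie $G$, with the following properties.

1. $H(\hat x^n)\le n\sqrt b$ and $c(G)\le\sqrt b$.
2. $\|u_l\|\le\min(\|x_l\|,b^{-10})$, $\ \|u_l+u_l'\|\le\min(\|x_l\|,\frac12)$, and $\langle\sum_l\mathsf E\|u_l'\|^2\rangle\le2\delta$.
3. Every genie $G'$ with $c(G')\le b^{20}$ satisfies $\operatorname{res}(G')\ge\operatorname{res}(G)-2\delta$, where
$$\operatorname{res}(G):=\Big\langle\sum_l\mathsf E\big\|u_l-\mathsf E_{(G^t,\mathbf H^{t-1})}u_l\big\|^2\Big\rangle.$$

The proof is in Appendix B. Here $\hat x$ holds the strong transmissions, and $G$ predicts the weak ones almost as well as a much more expensive genie.

Set $U_t=(G^t,\mathbf H^{t-1})$ and $\Omega_t=(W,U_t)$. Define the residual signals
$$r_l=u_l+u_l'-\mathsf E_{U_t}(u_l+u_l'),\qquad S_k=\sum_lh_{l,k}^*r_l,\qquad\tilde y_k=S_k+z_k.$$
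Then $\|r_l\|\le1$ and $\mathsf E\|r_l\|^2\le\mathsf E\|x_l\|^2$. Given $\Omega_t$, the residual $r_l$ depends only on $\hat{\mathbf H}_l[t]$. For the rest of this section, let
$$\mu_k=\mathsf E[S_k|\Omega_t],\qquad q_k=\sum_l\mathsf E[r_l^*\Gamma_{l,k}r_l|\Omega_t],\qquad p=\sum_l\mathsf E[\|r_l\|^2|\Omega_t].$$

### B. Recovering bilinear precoders

**Proposition 2.** There are finite-valued variables $D_t$, drawn from $\Omega_t$, with $H(D_t)\le a_0^4$ and the following properties. With $\bar M_k=\mathsf E[\mu_k^*\mu_k|D_t]$ and $\bar q_k=\mathsf E[q_k|D_t]$,

1. $\mathsf E\|q_k-\bar q_k\|_1=O(\delta(1+\mathcal E_t))$ for every $k$;
2. the tuple $R_k^\sharp:=\langle\mathsf E\,\psi(\bar M_k,\bar q_k)\rangle$ belongs to $\mathcal R$.

The proof is in Appendix C. The tuple $R^\sharp$ is now fixed. We compare it with $R$ on an arbitrary set $\mathcal B$ of $b$ UEs.

Let $H_l$ be the $N\times b$ matrix with columns $h_{l,k}$, $k\in\mathcal B$. The next lemma, proved in Appendix D, shows that a small AP has little control over the covariance seen by many UEs.

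**Lemma 3.** We have
$$\sum_l\mathsf E\big[\|H_l\|_{\rm op}^2\mathbf 1\{\|H_l\|_{\rm op}^2>2b\}\big]\le1,\tag{6}$$
$$\big\|\operatorname{Cov}(S_{\mathcal B}|\Omega_t)-\Delta(q_{\mathcal B})\big\|_1\le2b^{3/4}p+1.\tag{7}$$

**Proposition 3.** We have
$$\langle h(\tilde y_{\mathcal B}[t])\rangle\le\sum_{k\in\mathcal B}\big\langle\mathsf E\log\det\pi e(I+\bar q_k+\bar M_k)\big\rangle+O(\delta b).$$

*Proof.* Start from $h(\tilde y_{\mathcal B})\le H(D_t)+\sum_{k\in\mathcal B}h(\tilde y_k|D_t)$. Given $D_t$, the second-moment matrix of $\tilde y_k$ is $I+\bar M_k+\mathsf E[Q_k|D_t]$, where
$$Q_k=\mathsf E[(S_k-\mu_k)^*(S_k-\mu_k)|\Omega_t].$$
Testing (7) against block-diagonal Hermitian forms gives $\sum_{k\in\mathcal B}\|Q_k-q_k\|_1\le2b^{3/4}p+1$. Apply the Gaussian entropy bound and (1), and use $a_0^4+b^{3/4}\le\delta b$. ∎

### C. Entropy of the residual interference

The following bound is the main step. It holds even though we condition on the current channels.

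**Proposition 4.** With $V_t=(W_{\mathcal B},\tilde y_{\mathcal B}^{t-1},U_t)$,
$$\big\langle h(\tilde y_{\mathcal B}[t]\,|\,V_t,\mathbf H[t])\big\rangle\ge\sum_{k\in\mathcal B}\big\langle\mathsf E\log\det\pi e(I+q_k)\big\rangle-O(b\sqrt\delta).$$

*Proof.* **Step 1: refining the genie.** Let $\lambda=b^{-16}$. Among variables $F$ drawn from $(W,V_t)$, choose $F_t$ within $\lambda$ of the infimum of
$$\sum_l\mathsf E\|u_l-\mathsf E_{(V_t,F)}u_l\|^2+\lambda I(W;F|V_t).$$
Put $C_t=(V_t,F_t)$ and $r_l^+=u_l-\mathsf E_{C_t}u_l$.

Comparison with a constant $F$ gives $I(W;F_t|V_t)\le\mathcal E_t/\lambda+1$. Comparison with $F=(F_t,F')$ gives
$$\sum_l\mathsf E\|\mathsf E_{(C_t,F')}r_l^+\|^2\le\lambda\big(I(W;F'|C_t)+1\big)\tag{8}$$
for every $F'$ drawn from $(W,C_t)$.

The sequence $G'[t]=(G[t],W_{\mathcal B},\tilde y_{\mathcal B}[t-1],F_t)$ is a genie. Since $\mathsf E\|S_k\|^2\le L^2N$, each output $\tilde y_{\mathcal B}[t-1]$ contributes at most $bT\log(1+L^2N)\le b^2$ to its cost. The chain rule and (2) give
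$$c(G')\le\sqrt b+bT(R_{\max}+1)+b^2+TP/\lambda+1\le b^{20}.$$
Now $C_t$ contains $U_t$ and is a function of $(G'^t,\mathbf H^{t-1})$. Property 3 of Proposition 1 and Pythagoras' theorem therefore yield
$$\Big\langle\sum_l\mathsf E\|\mathsf E_{C_t}u_l-\mathsf E_{U_t}u_l\|^2\Big\rangle\le2\delta.$$
Together with the bound on $u_l'$, this shows that $d_t:=\sum_l\mathsf E\|r_l-r_l^+\|^2$ satisfies $\langle d_t\rangle\le8\delta$.

**Step 2: passing to bounded summands.** Fix $t$ and condition on $C_t$. Then $W$ has a posterior law $\nu$ and is independent of $\mathbf H[t]$. Let $\mathsf E_{\mathbf H}$ denote integration over the current channels, and let $\bar H_l=H_l\mathbf 1\{\|H_l\|_{\rm op}^2\le2b\}$. For each message value $w$, define
$$\zeta_l(w)=\bar H_l^*r_l^+(w)-\mathsf E_{\mathbf H}[\bar H_l^*r_l^+(w)],\qquad S'(w)=\mu_{\mathcal B}(w)+\sum_l\zeta_l(w).$$
The summands are independent across $l$, and $\|\zeta_l(w)\|\le4\sqrt{2b}\,b^{-10}\le\frac12b^{-9}$. Put
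$$Y=S'(W)+z_{\mathcal B},\qquad\Sigma_w=\tfrac12I+\operatorname{Cov}S'(w),\qquad\Lambda_t=\tfrac12\mathsf E\log\det(2\pi e\Sigma_W).$$
Unless indicated otherwise, expectations also average over $C_t$.

The difference $S_{\mathcal B}-S'(W)$ is a sum of conditionally independent centered terms. Hence (6) gives
$$e_t:=\mathsf E\|S_{\mathcal B}-S'(W)\|^2\le2bd_t+1,\qquad\mathsf E\operatorname{tr}\operatorname{Cov}(S_{\mathcal B}|\Omega_t)\le2b\mathcal E_t+1.$$
By Lemma 1,
$$h(\tilde y_{\mathcal B}|V_t,\mathbf H[t])\ge h(Y|C_t,\mathbf H[t])-3\sqrt{bTe_t}.\tag{9}$$
By the Cauchy–Schwarz inequality, (7), and (1),
$$\Lambda_t\ge\sum_{k\in\mathcal B}\mathsf E\log\det\pi e(I+q_k)-2\sqrt{(2b\mathcal E_t+1)e_t}-e_t-2b^{3/4}\mathcal E_t-1.\tag{10}$$
The time averages of all error terms in (9) and (10) are $O(b\sqrt\delta)$. It remains to prove
$$h(Y|C_t,\mathbf H[t])\ge\Lambda_t-O(1+\sqrt{\mathcal E_t}).\tag{11}$$

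**Step 3: two posterior copies are nearly uncorrelated.** Draw $W'$ from the posterior of $W$ given $(Y,\mathbf H[t],C_t)$. Then $(W',Y,C_t)$ and $(W,Y,C_t)$ have the same law. Define the real cross-covariance
$$X_{w,w'}=\sum_l\mathsf E_{\mathbf H}\big[\zeta_l(w)\zeta_l(w')^{\mathsf T}\big].$$
Let $\omega$ be one entry of $X_{W,W'}$, and let $F'=(W',\operatorname{sign}\omega)$, with the sign taking two values.

The joint law of $(W,C_t,F')$ can be produced by drawing $F'$ from $(W,C_t)$, using private copies of the channel and noise. So (8) applies to it. Moreover,
$$I(W;F'|C_t)\le I(W;Y|C_t,\mathbf H[t])+\log2\le bT\log(1+4L^2N)+\log 2\le b^2-1.$$

In $\mathsf E|\omega|=\mathsf E[\omega\operatorname{sign}\omega]$, first average $\zeta_l(W)$ over the posterior of $W$ given $(C_t,F')$. By linearity, the result is the centered version of $\bar H_l^*\mathsf E_{(C_t,F')}r_l^+$. The Cauchy–Schwarz inequality and (8) now give
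$$\mathsf E|\omega|\le(2b\cdot\lambda b^2)^{1/2}(2b\mathcal E_t)^{1/2}=2b^{-6}\sqrt{\mathcal E_t}.$$
Summing over the $(2bT)^2$ entries yields
$$\mathsf E\|X_{W,W'}\|_1\le b^{-2}\sqrt{\mathcal E_t}.\tag{12}$$

**Step 4: from decorrelation to entropy.** Let $\phi$ be the noise density, and let $g_w$ be the Gaussian density with mean $\mu_{\mathcal B}(w)$ and covariance $\Sigma_w$. Define
$$f(y|\mathbf H[t])=\sum_w\nu(w)\phi(y-S'(w)),\qquad f_{w,w'}(y)=\mathsf E_{\mathbf H}\big[\phi(y-S'(w))\phi(y-S'(w'))\big].$$
Given $C_t$ and the channels, $(W,W',Y)$ has density
$$\nu(w)\nu(w')\,\phi(y-S'(w))\,\phi(y-S'(w'))\big/f(y|\mathbf H[t]).$$
It follows that
$$\mathsf E\left[\frac{f(Y|\mathbf H[t])\,g_W(Y)}{f_{W,W'}(Y)}\right]=1.$$
Since $-\mathsf E\log g_W(Y)=\Lambda_t$, Jensen's inequality gives
$$h(Y|C_t,\mathbf H[t])\ge-\mathsf E\log f_{W,W'}(Y)-\Lambda_t.\tag{13}$$

The number $f_{w,w'}(y)$ is the density at $(y,y)$ of the pair $(S'(w),S'(w'))$ observed with independent noises. That pair has covariance
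$$\Sigma=\begin{pmatrix}\Sigma_w&X_{w,w'}\\X_{w,w'}^{\mathsf T}&\Sigma_{w'}\end{pmatrix}\succeq\tfrac12I,\qquad\|\Sigma\|_{\rm op}\le L+\tfrac12.$$
After centering, Lemma 2 applies with $m=4bT$, $\sigma=b^{-9}$, and $\rho=2b$. Thus $\eta=2b^{-8}$.

To choose the parameter in Lemma 2, put
$$\tau=\big\|\Sigma_W^{-1/2}(Y-\mu_{\mathcal B}(W))\big\|^2,\qquad\theta=\Sigma_W^{-1}(Y-\mu_{\mathcal B}(W))\,\mathbf 1\{\tau\le b^2/2\},$$
and define $\theta'$ in the same way using $W'$. Both have norm at most $b$.

Given $(W,C_t)$, the vector in the definition of $\tau$ has identity covariance. It is a sum of independent centered vectors, one Gaussian and the others of norm at most one. Expanding moments gives $\mathsf E\tau=2bT$ and $\mathsf E\tau^2=O(b^2)$. Therefore
$$\mathsf E[\tau\mathbf 1\{\tau\le b^2/2\}]\ge2bT-O(1).$$

Apply Lemma 2 with parameter $(\theta,\theta')$, and use (1) to remove the off-diagonal blocks from $\log\det\Sigma$. We obtain
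$$-\mathsf E\log f_{W,W'}(Y)\ge(2\Lambda_t-2bT)+(2-e^\eta)\big(2bT-O(1)\big)-O\big(1+b^2\,\mathsf E\|X_{W,W'}\|_1\big).$$
By (12), the right side is at least $2\Lambda_t-O(1+\sqrt{\mathcal E_t})$. Substituting in (13) proves (11). ∎

### D. Proof of Theorem 1

The outputs $y_{\mathcal B}^n$ are a function of $(\tilde y_{\mathcal B}^n,G^n,\hat x^n,\mathbf H)$. Hence
$$I(W_{\mathcal B};y_{\mathcal B}^n|\mathbf H)\le H(\hat x^n)+I(W_{\mathcal B};G^n,\tilde y_{\mathcal B}^n|\mathbf H).$$
Expand the last term in the order $G[1],\tilde y_{\mathcal B}[1],G[2],\tilde y_{\mathcal B}[2],\dots$. By (2), the genie terms sum to at most $nc(G)$. In the output term for block $t$, later channels are independent of all other variables and can be dropped. Thus
$$\tfrac1nI(W_{\mathcal B};y_{\mathcal B}^n|\mathbf H)\le2\sqrt b+\big\langle h(\tilde y_{\mathcal B}[t])-h(\tilde y_{\mathcal B}[t]\,|\,V_t,\mathbf H[t])\big\rangle.$$

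Insert Propositions 3 and 4, and replace $q_k$ by $\bar q_k$ using (1) and Proposition 2. With (5), this gives
$$\sum_{k\in\mathcal B}(R_k-R_k^\sharp)\le O(b\sqrt\delta)\qquad\text{for every $\mathcal B$ of size }b.$$
Choose $\delta$ so that the right side is at most $b\varepsilon$. Then fewer than $b$ UEs can have $R_k>R_k^\sharp+\varepsilon$. This is also trivially true if $K<b$. Finally,
$$b\le a_0^{40^{J(J+1)}}\le(N+\log L+1)^\alpha$$
for a suitable $\alpha(\varepsilon,P,T)$. ∎

## VI. Closed-form examples

### A. Symmetric networks

**Proposition 5.** Let $\Gamma_{l,k}=I$, $\Phi_{l,k}=\gamma I$ with $0<\gamma\le1$, $P_l=P/L$, and $\beta=LN/K$. If $K\to\infty$ with $N+\log L=K^{o(1)}$ and $P,T$ fixed, then
$$\frac{C_{\rm sum}}K=\log\Big(1+\gamma\beta\frac P{1+P}\Big)+o(1).$$

*Proof.* For a bilinear precoder, all $q_k$ equal $q=\sum_l\mathsf Ex_l^*x_l$. Let $x_{l,k}$ be the part of $x_l$ that carries $s_k$. For $v\in\mathbb C^T$, the Cauchy–Schwarz inequality gives
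$$v^*M_kv\le\gamma LN\sum_l\mathsf E\|x_{l,k}v\|^2.$$
Hence $\sum_kM_k\preceq\gamma LNq$. By concavity in $M$, the average rate is at most $\psi(\gamma\beta q,q)$.

This quantity is the average of $\log(1+\gamma\beta x/(1+x))$ over the eigenvalues $x$ of $q$. That function is increasing and concave, so the average rate in $\mathcal R$ is at most its value at $x=P$. Conjugate beamforming with equal powers gives this rate to every UE. Now apply (4). ∎

With shared current CSI, $\gamma=1$, and $\beta>1$, zero-forcing achieves $\log(1+(\beta-1)P)$ per UE. For $\beta=4$ and $P=20$ dB, this is $8.23$ bits per symbol, whereas the limiting capacity with local CSI is $2.31$ bits. No code can recover this difference.

### B. The exceptional UEs are necessary

Take $L=1$, $K=N/2$, and $\gamma=1$. Zero-forcing gives $\log(1+P)$ to every UE, while the proof above bounds the average rate in $\mathcal R$ by $\log3$. For large $P$, at least $N/4$ UEs must therefore be exceptional.

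### C. CSI sharing within clusters

A cluster of APs that share current CSI can be treated as one AP with block-diagonal covariances. Inequality (14) in Appendix C preserves the power constraint of each member.

In the resulting bilinear precoder, delete the terms in which one member uses another member's estimates. This preserves every $M_k$ and can only decrease every $q_k$ and every power. Theorem 1 therefore holds with the same region $\mathcal R$, with $N$ replaced by the largest number of antennas in a cluster. Sharing CSI within clusters of bounded size gives no gain per UE in the limit.

## VII. Conclusion and future directions

For networks with many UEs and small APs, the hardening bound describes the capacity region under local CSI, up to a vanishing gap per UE. Nonlinear coding, full receiver CSI, and outdated global CSI do not remove the interference floor.

The result has several limitations. The exponent $\alpha$ is very large, so the theorem does not certify a small gap for a network of moderate size. The power and coherence length are fixed, and the estimates are supplied without training overhead. In particular, the theorem does not cover $T\ge K$, as required by orthogonal pilots, or $N$ proportional to $K$. Pilot contamination, Rician fading, and limited data sharing also remain open.

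## Appendix

### A. Proofs of Lemmas 1 and 2

*Lemma 1.* Let $d=(\mathsf E\|S-S'\|^2/m)^{1/2}$, which we may assume positive, and let $a=d/(1+d)$. Split $Z=Z_1+Z_2$ into independent noises with variances $1-a$ and $a$. Then
$$\begin{aligned}I(W;S'+Z|U)&\le I(W;S+Z_1|U)+I(W;S'-S+Z_2|U)\\&\le I(W;S+Z|U)-m\log(1-a)+m\log(1+d^2/a).\end{aligned}$$
The second line uses $h(S+Z_1|U)\le h(S+Z|U)$ and the Gaussian entropy bound. The last two terms sum to at most $3m\log(1+d)\le3md$. ∎

*Lemma 2.* Tilt each summand by $e^{\theta^{\mathsf T}(\cdot)}$, and let $f_\theta$ be the density of the tilted sum. Since $e^x\le1+x+\frac12e^\eta x^2$ for $|x|\le\eta$,
$$f(v)\le\exp\big(\tfrac12e^\eta\theta^{\mathsf T}\Sigma\theta-\theta^{\mathsf T}v\big)f_\theta(v).$$

The tilted law of $\zeta_l$ has density at least $e^{-2\eta}$ relative to the original law. Its covariance is therefore at least $e^{-2\eta}\operatorname{Cov}\zeta_l$. For $|x|\le2\eta$ we have $\cos x\le1-\frac12e^{-\eta}x^2$. Apply this to the difference of two independent tilted copies. For $\|\xi\|\le\rho$, it bounds the modulus of the tilted characteristic function of $\zeta_l$ by
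$$\exp\big(-\tfrac12e^{-3\eta}\,\xi^{\mathsf T}(\operatorname{Cov}\zeta_l)\,\xi\big).$$
For $\|\xi\|>\rho$, use only the Gaussian factor $e^{-\|\xi\|^2/4}$. Fourier inversion gives
$$f_\theta(v)\le e^{3\eta m/2}\det(2\pi\Sigma)^{-1/2}+(2/\pi)^{m/2}e^{-\rho^2/8}.$$
By the assumption on $\rho$, the second term is at most $\det(2\pi\Sigma)^{-1/2}$. Taking logarithms finishes the proof. ∎

### B. Proof of Proposition 1

Consider the $J$ disjoint intervals $(1/a_{i+J+1},1/a_i]$, for $i=0,J+1,\dots,(J-1)(J+1)$. For one of them, the blocks $x_l[t]$ whose squared norm lies in that interval contribute at most $TP/J\le\delta$ to $\langle\mathcal E_t\rangle$. Fix this $i$, and let
$$u_l=x_l\mathbf 1\{\|x_l\|^2\le1/a_{i+J+1}\}.$$

If $\|x_l\|^2>1/a_i$, obtain $\hat x_l$ by rounding each real coordinate of $x_l$ toward zero to a multiple of $a_i^{-2}$. Otherwise set $\hat x_l=0$. Let $u_l'=x_l-\hat x_l-u_l$. When rounding occurs, its squared error is at most
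$$2NTa_i^{-4}\le a_i^{-3}\le a_i^{-2}\|x_l\|^2.$$
This gives the bounds on $u_l+u_l'$ and $u_l'$.

The integer vector $a_i^2\hat x[t]\in\mathbb Z^{2NTL}$ has $\ell_1$ norm at most $a_i^3\sum_l\|x_l[t]\|^2$. Encode it as a list of signed unit vectors followed by a stop symbol. The expected length of this description gives
$$H(\hat x^n)\le n(a_i^3TP+1)\log(4NTL+1)\le na_i^5.$$

Let $\varrho(c)$ be the infimum of $\operatorname{res}(G)$ over genies of cost at most $c$. It is nonincreasing and lies in $[0,TP]$. Hence $\varrho(a_j)-\varrho(a_{j+1})\le\delta$ for some $j\in\{i+1,\dots,i+J\}$.

Set $b=a_j^2$, and choose $G$ with $c(G)\le a_j$ and $\operatorname{res}(G)\le\varrho(a_j)+\delta$. The remaining claims follow from $a_i^5\le\sqrt b$ and $b^{20}=a_{j+1}\le a_{i+J+1}$. ∎

### C. Proof of Proposition 2

For the first claim we use Maurey's sampling method (see [18]). Given $\Omega_t$, let $(l,v)$ have the law of $(l,r_l/\|r_l\|)$ weighted by $\|r_l\|^2/p$. If $p=0$, choose it arbitrarily. Then $q_k$ is $p$ times the mean of $v^*\Gamma_{l,k}v$, for every $k$.

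Draw $a_0$ independent copies of $(l,v)$. Round the real coordinates of each $v$ toward zero to multiples of $a_0^{-2}$, and round $p\le L$ down to a multiple of $1/a_0$. Let $D_t$ be the resulting list. It takes at most
$$(La_0+1)\big(L(2a_0^2+1)^{2NT}\big)^{a_0}\le e^{a_0^4}$$
values.

Since $\|v^*\Gamma_{l,k}v\|\le1$, the empirical average defines an estimate $\hat q_k(D_t)$ with
$$\mathsf E\|q_k-\hat q_k\|_1=O\big((1+\mathcal E_t)/\sqrt{a_0}\big).$$
The first claim follows from $\mathsf E\|q_k-\bar q_k\|_1\le2\mathsf E\|q_k-\hat q_k\|_1$ and $a_0\ge\delta^{-2}$.

For the second claim, condition first on $\Omega_t$. Project each entry of $r_l$ orthogonally onto the span of the entries of $\hat h_{l,k}$. Write the result as $A_{l,k}(\hat h_{l,k})$, where the linear map $A_{l,k}$ depends on $\Omega_t$ and vanishes on $\ker\Phi_{l,k}$. The estimation errors are independent of $r_l$, so
$$\mu_k=\sum_l\mathsf E\big[\hat h_{l,k}^*A_{l,k}(\hat h_{l,k})\,\big|\,\Omega_t\big].$$

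Now fix a value $d$ of $D_t$. Choose an orthonormal basis $(\chi_{k,i})_i$ for the span of the entries of $\mu_k$ in $L^2(\Omega_t\,|\,D_t=d)$. It has at most $T$ elements. Define a bilinear precoder $x^\sharp$ by
$$A_{l,k,i}=\mathsf E\big[\overline{\chi_{k,i}}\,A_{l,k}\,\big|\,D_t=d\big],$$
with any unused maps set to zero.

Its mean signal at UE $k$ is $\sum_is_{k,i}\mathsf E[\overline{\chi_{k,i}}\mu_k|D_t=d]$. By Parseval's identity, this signal has second-moment matrix $\bar M_k$.

For $\Gamma\succeq0$ and $v\in\mathbb C^T$, Bessel's inequality, first in $i$ and then in $k$, gives
$$\mathsf E\|\Gamma^{1/2}x_l^\sharp v\|^2\le\sum_k\mathsf E\big[\|\Gamma^{1/2}A_{l,k}(\hat h_{l,k})v\|^2\,\big|\,D_t=d\big]\le\mathsf E\big[\|\Gamma^{1/2}r_lv\|^2\,\big|\,D_t=d\big].\tag{14}$$
Taking $\Gamma=\Gamma_{l,k}$ shows that its interference matrix at UE $k$ is at most $\bar q_k$. Its rate is therefore at least $\psi(\bar M_k,\bar q_k)$.

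Time share among these precoders with weights $\Pr(D_t=d)/n$. Taking $\Gamma=I$ in (14) shows that all per-AP power constraints hold. ∎

### D. Proof of Lemma 3

We use two standard results [18, Secs. 4.2, 4.4, and 6.2].

- **Hanson–Wright inequality.** If $g\in\mathbb R^m$ is centered Gaussian with covariance at most $I$, and $\|Q\|_{\rm op}\le1$, then for an absolute constant $c>0$,
$$\Pr\big(|g^{\mathsf T}Qg-\mathsf Eg^{\mathsf T}Qg|>z\big)\le2e^{-c\min(z^2/m,z)}.$$
- **Nets.** The unit sphere of $\mathbb R^m$ has a subset of at most $9^m$ points on which every quadratic form attains at least half its maximum modulus.

Fix $l$ and a real symmetric $2bT\times2bT$ matrix $Q$ with $\|Q\|_{\rm op}\le1$. For $v\in\mathbb C^{N\times T}$, view $H_l^*v$ as a real vector and put
$$F(v)=(H_l^*v)^{\mathsf T}Q(H_l^*v)-\operatorname{tr}\big[Q\,\Delta\big((v^*\Gamma_{l,k}v)_{k\in\mathcal B}\big)\big],\qquad Z_Q=\sup_{\|v\|=1}|F(v)|.$$
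The function $F$ is a real quadratic form in $v$, and it is centered for each fixed $v$. The two results give
$$\Pr(Z_Q>z)\le2\cdot9^{2NT}e^{-c'zb^{-1/4}}\qquad(z\ge b^{3/4}),$$
where $c'>0$ depends only on $T$. Since $N$ and $\log(2L)$ are at most $b^{1/80}$, integration yields
$$\mathsf E\big[Z_Q\mathbf 1\{Z_Q>b^{3/4}\}\big]\le e^{-b^{1/4}}\le\frac1{2L}.$$
For $Q=I$ we have $\|H_l\|_{\rm op}^2\le b+Z_I$, which proves (6).

Now condition on $\Omega_t$. Since $\|r_l\|\le1$,
$$|\mathsf EF(r_l)|\le b^{3/4}\,\mathsf E\|r_l\|^2+\frac1{2L}.$$
Maximizing over $Q$ gives the same bound on the trace-norm distance between the real second-moment matrix of $H_l^*r_l$ and $\Delta\big((\mathsf Er_l^*\Gamma_{l,k}r_l)_{k\in\mathcal B}\big)$.

To remove the mean, note that $\mathsf E\|H_l\xi\|^2\le N$ for every $\xi\in\mathbb C^{b\times T}$ of unit norm. The Cauchy–Schwarz inequality then gives $\|\mathsf EH_l^*r_l\|^2\le N\,\mathsf E\|r_l\|^2$. The vectors $H_l^*r_l$ are independent across $l$, so their covariances add. Summing over $l$ and using $N\le b^{3/4}$ proves (7). ∎
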